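# Kinetic roughening by diffusing activators: the roughness exponent is smaller than one

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interface pushed by diffusing activators has roughness exponent α = 3/2 in the linear theory, while simulations with a Kardar–Parisi–Zhang (KPZ) nonlinearity suggest α = 1 and z = 3/2. Does the nonlinear interface really keep macroscopic slopes? We answer this question for the one-dimensional KPZ equation driven by a Gaussian, conserved, diffusing density, in its lattice Hopf–Cole form. For every non-zero nonlinearity we prove that the width on a ring of size L never exceeds CL^{1−κ}, with κ > 0. We also prove that the growth exponent lies between 1/2 and 3/4. These bounds exclude the linear exponents, the numerical ones, and those of the KPZ and Edwards–Wilkinson classes.

## 1 Introduction

The width of a growing interface is usually described by the Family–Vicsek form $w(L,t)=L^\alpha \mathcal F(t/L^z)$ [1]. The value α = 1 is a threshold. Below it the interface looks flat on the scale of the system, whereas at α = 1 it keeps macroscopic slopes, or facets.

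Cagnetta, Evans and Marenduzzo [2,3] studied interfaces whose growth is stimulated by mobile *activators*, as a model of the leading edge of a cell. For freely diffusing activators they solved the linear theory and found α = 3/2, z = 2 in one dimension [3]. Their simulations of a single-step model gave α = 1, z = 3/2 instead, and they attributed the change to a KPZ nonlinearity [4]. A later field-theoretic study found the regime with linear density forcing and no linear slope feedback to be perturbatively non-renormalisable [5].

The numerical values are plausible. Facets occur for KPZ growth with columnar disorder [6,7] and have been reported for noise with long temporal correlations [8]. They are also consistent with power counting. Density fluctuations over a length ξ shift the height by $t\xi^{-1/2}$, and equating this to ξ gives z = 3/2. We show that α = 1 nevertheless fails for the coarse-grained equation, however slowly the activators diffuse.

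In polymer language, facets correspond to a corner in the free energy as a function of direction. Corners have been excluded in shear-invariant environments [9], and recently for planar first- and last-passage percolation with independent weights [10,11]. Neither setting covers a diffusing density, which singles out a rest frame and has correlations that are not integrable in time. Our proof uses instead the convexity property of Gaussian measures due to Ehrhard [12], in the form exploited by Kwapień [13] and by Paouris and Valettas [14]. The doubling argument for mean free energies goes back to Alexander [15], and the fluctuation lower bounds follow the strategy of Newman and Piza [16].

Section 2 defines the model and states the results. Section 3 introduces the polymer representation. Sections 4 and 5 show that the cost of moving the polymer sideways decays as a power of the scale. Section 6 converts this into a bound on the width.

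## 2 Growth by diffusing activators: model and results

We consider the active KPZ equations of [3] without slope advection of the activators:

$$
\partial_t h=\nu\nabla^2h+\frac g2(\nabla h)^2+\lambda\phi+\sqrt{2D_h}\,\eta,\qquad
\partial_t\phi=D_a\nabla^2\phi+\nabla\big(\sqrt{2D_a\rho_0}\,\xi\big). \tag{1}
$$

Here φ is the stationary excess density, and η, ξ are independent white noises. At g = 0 the height has the same second moments as in the linear theory of [3].

We regularise (1) on the integer lattice in space and time. Let $p_t(x)$ be the kernel of a walk that steps left or right with probability $D_a\in(0,1/4]$ each. The field φ is centred Gaussian with covariance $\rho_0\,p_{|t-s|}(x-y)$, which is the covariance of a Poisson system of such walkers. Let the η(x,t) be independent standard Gaussians, and put $U=\lambda\phi+\sqrt{2D_h}\,\eta$. With $Q(\pm1)=\nu\in(0,1/2)$, $Q(0)=1-2\nu$ and $\vartheta=g/2\nu$, the height evolves by

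$$
e^{\vartheta h(x,t+1)}=\sum_yQ(x-y)\exp\Big\{\vartheta h(y,t)+\tfrac{\vartheta}{2}\big[U(y,t)+U(x,t+1)\big]\Big\}. \tag{2}
$$

This is the Hopf–Cole discretisation, and its gradient expansion gives back the height equation in (1).

On a ring of L sites the covariances are periodised. Fixing the number of activators removes only a spatially uniform term from h, which does not affect the width. The squared width $w^2(L,t)$ is the expected spatial variance of h, starting from h = 0. Throughout, $g\lambda\ne0$, $\rho_0>0$ and $D_h\ge0$.

**Theorem 1.** *There are κ > 0 and C < ∞, depending only on the parameters, such that*

$$
w(L,t)\le CL^{1-\kappa}\qquad\text{for all }L,t .
$$

*Moreover, for any initial profile and all $t\ge CL^{11/10}$,*

$$
\mathbb E\big[(\max_xh-\min_xh)^2\big]\le CL^{2-2\kappa}.
$$

**Theorem 2.** *There are c, C > 0 such that $c\,t^{1/2}\le w(L,t)\le C\,t^{3/4}$ for $1\le t\le L/16$.*

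Consequently, any Family–Vicsek exponents of (2), with a bounded scaling function, satisfy

$$
\tfrac12\le\alpha<1,\qquad \tfrac12\le\alpha/z\le\tfrac34,\qquad z<2. \tag{3}
$$

## 3 Polymer representation

Rescale h by ϑ. By the sign symmetry of the noises, the potential becomes $V=b\phi+\sigma\eta$ with b > 0, where φ now has covariance $p_{|t-s|}(x-y)$. We work on the infinite line until Section 6, except where a ring is mentioned. We write $\|\cdot\|$ for the $L^2$ norm and $X^-=\max(-X,0)$. Constants c and C may change from line to line.

For a path π with steps in {−1,0,1}, let Q(π) be the product of its step weights. Let H(π) be the sum of V along π, with weight 1/2 at the two ends. A *path sum* is a variable

$$
X=\log\sum_\pi Q(\pi)e^{H(\pi)},
$$

over a finite non-empty set of paths, possibly shifted by a constant.

Let F(x,s;y,t) be the path sum over all paths from (x,s) to (y,t), with F = −∞ if there are none. It is superadditive under concatenation. Its law is invariant under translations, reflection and time reversal. Equation (2) reads

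$$
e^{h(y,t)}=\sum_xe^{h(x,s)+F(x,s;y,t)}. \tag{4}
$$

### 3.1 Gaussian inequalities

A path sum is a convex, non-decreasing function of V. We use five standard consequences of the Gaussian structure.

**(G1) Concentration** [17]. Since $p_t(x)\le C(1+t)^{-1/2}$, a path of duration at most t has $\operatorname{Var}H\le Ct^{3/2}$. Hence any N path sums of duration at most t satisfy

$$
\big\|\max_i|X_i-\mathbb EX_i|\big\|\le Ct^{3/4}\sqrt{\log 2N}.
$$

**(G2) Convexity** [12–14]. Let Φ be the normal distribution function. Then $\Psi(r)=\Phi^{-1}(\mathbb P(X\le r))$ is concave, and $\mathbb P(X\le\mathbb EX)\ge1/2$.

Suppose that $\mathbb EX\le0$ and $\mathbb P(X\ge-r)\ge3/4$, with r > 0. Comparing Ψ at 0, −r and −sr gives $\mathbb P(X<-sr)\le e^{-cs^2}$ for s ≥ 1. In particular, for an absolute constant $C_E\ge1$,

$$
\|X^-\|\le C_E\,r. \tag{5}
$$

By Chebyshev's inequality we may always take $r=2\|X^-\|$. So path sums with non-positive means satisfy

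$$
\mathbb P(X^-\ge s\|X^-\|)\le2e^{-cs^2},\qquad \big\|\max_{i\le N}X_i^-\big\|\le C\sqrt{\log2N}\,\max_i\|X_i^-\|. \tag{6}
$$

**(G3) Association** [18]. The covariances of V are non-negative. Hence increasing events are positively correlated, and so are decreasing events.

**(G4) Decorrelation.** Let G and G′ depend on V in two regions that lie in a common time window of length CT and are separated in space by $cT^{5/8}$. Suppose that both are CT-Lipschitz in the supremum norm. The Gaussian covariance identity [17] and the bound $p_t(x)\le e^{-x^2/2t}$ give

$$
|\operatorname{Cov}(G,G')|\le CT^2e^{-cT^{1/4}}.
$$

**(G5) Density shift.** The variable $\zeta=(2R+1)^{-1/2}\sum_{|y|\le R}\phi(y,0)$ is standard Gaussian. We have $V=\psi\zeta+V^\perp$, with $V^\perp$ independent of ζ and

$$
\psi(x,t)=b\,(2R+1)^{-1/2}\sum_{|y|\le R}p_{|t|}(x-y).
$$

By Cauchy–Schwarz, an event that has probability P after the shift ζ → ζ+1 had probability at least $P^2/e$ before it.

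### 3.2 Early-time width

*Proof of Theorem 2.* On the line, (G1) gives $\operatorname{Var}h(0,t)\le Ct^{3/2}$. Now take R = 2t in (G5). Then $\psi=b(4t+1)^{-1/2}$ throughout the backward cone of (0,t). Thus h(0,t) equals $bt(4t+1)^{-1/2}\zeta$ plus an independent variable, and its variance is at least $b^2t/5$.

On a ring with $t\le L/16$, the height h(0,t) has the same law as on the line. Heights more than 3t apart are independent. The spatial mean of h therefore has variance at most $(7t/L)\operatorname{Var}h(0,t)$, and

$$
\tfrac12\operatorname{Var}h(0,t)\le w^2(L,t)\le\operatorname{Var}h(0,t).\qquad\square
$$

### 3.3 Growth velocity

Put $m(t)=\max_x\mathbb EF(0,0;x,t)$. Splitting paths at their midpoint and using (G1) gives

$$
m(2t)\le2m(t)+Ct^{3/4}\sqrt{\log2t}.
$$

Going out and back gives $\mathbb EF(0,0;0,2t)\ge2m(t)$. By superadditivity, $\mu=\sup_t\mathbb EF(0,0;0,t)/t$ is also the limit of this ratio. Iterating the first inequality shows that μ is finite and that

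$$
\mu t-Ct^{3/4}\sqrt{\log2t}\le m(t)\le\tfrac12\mathbb EF(0,0;0,2t)\le\mu t .
$$

Define the excess $f(x,s;y,t)=F(x,s;y,t)-\mu(t-s)$. Write $f_I$ when the paths are confined to an interval I. All these variables have non-positive mean, so (5) and (6) apply to them. Together with (G1), the last display gives

$$
a_k:=\|f^-(0,0;0,2^k)\|\le C\,2^{0.76k}. \tag{7}
$$

## 4 The cost of lateral motion

### 4.1 Scales and moves

The number $a_k$ is the cost of waiting at one site for a time $2^k$. It satisfies $a_{k+1}\le2a_k$. We regularise it by setting

$$
A_0=\max\{a_0,C_*\},\qquad A_k=\max\{a_k,\;2^{1/5}A_{k-1},\;C_*2^{5k/8}\},
$$

where $C_*=1+\|f^-(0,0;1,1)\|$. Then

$$
2^{1/5}A_k\le A_{k+1}\le2A_k,\qquad 2^{5k/8}\le A_k\le C\,2^{0.76k}. \tag{8}
$$

A *move* is a pair of integers (x,t) with $1\le x\le t$. Its *price* at level k is

$$
\|f^-_{[-x,2x]}(0,0;x,t)\|+A_k2^{-k}t .
$$

The move is *admissible* if its price is at most $2A_k$. This forces $t\le2^{k+1}$, and the move (1,1) is always admissible. Let $u_k>0$ be the least price per unit distance among admissible moves, and put $W_k=A_k/u_k$.

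By (8), prices do not increase with k, so $u_k$ is non-increasing. Therefore $W_{k+1}\ge2^{1/5}W_k$ and $W_k\ge c\,2^{5k/8}$.

Let $(x_k,t_k)$ be a minimising move with the largest displacement. Repeating a move twice at most doubles its price, so the price of this one exceeds $A_k$. Hence

$$
W_k<x_k\le2W_k,\qquad x_k\le t_k\le2^{k+1}.
$$

We call a level k *δ-calm* if

$$
|\log_2(u_j/u_k)|\le\delta|j-k|\qquad\text{for all }0\le j\le k+1/\delta .
$$

The main step is to show that the waiting cost grows almost linearly wherever $u_k$ stalls.

**Proposition 3.** *There are δ > 0 and $k_0$ such that $A_{k+1}\ge1.9A_k$ at every δ-calm level $k\ge k_0$.*

The proof occupies Section 5. We first draw the consequence.

**Corollary 4.** *$u_k\le C\,2^{-\kappa_0k}$, with $\kappa_0=\delta/20$.*

*Proof.* Put $\Delta=\log_2(u_0/u_{n+\lceil1/\delta\rceil})$. A level $k\le n$ that is not calm is an endpoint of an interval on which $\log_2u$ drops by more than δ times the length.

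To count the right endpoints, choose the largest one, remove its interval, and repeat. The removed intervals do not overlap, so there are at most Δ/δ right endpoints. The same argument applies to left endpoints.

If $\Delta\le\delta n/20$, then at most n/10 levels up to n are not calm. Proposition 3 gives $A_n\ge c\,(1.9)^{0.9n}\ge c\,2^{0.83n}$, which contradicts (8) for large n. □

### 4.2 Waiting and transfers

For j ≥ 1, any subinterval of $[0,2^j]$ is a union of at most two dyadic intervals of each length $2^l$ with l < j. By (6) and (8),

$$
\Big\|\max_{0\le s\le t\le2^j}f^-(x,s;x,t)\Big\|\le C\sum_{l<j}\sqrt{j-l+1}\,A_l\le CA_j. \tag{9}
$$

The next lemma bounds the cost of reaching all nearby sites at one prescribed time.

**Lemma 5.** *Let k be δ-calm, with δ ≤ 1/20, and let $1\le i\le k$. There is a time $\tau_i\le C\,2^{i+\delta(k-i)}$ such that, for any N points $(x_n,s_n)$,*

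$$
\Big\|\max_{n\le N}\max_{|d|\le W_i}f^-(x_n,s_n;x_n+d,s_n+\tau_i)\Big\|\le C\sqrt{\log2N}\;2^{2\delta(k-i)}A_i .
$$

*The same bound holds for the time-reversed transfers.*

*Proof.* By reflection, take d ≥ 0. Expand d greedily in the move lengths $x_{i-1},\dots,x_0$. The digit at level l is at most

$$
x_{l+1}/x_l\le4u_l/u_{l+1}\le\Gamma_l:=\lceil4\cdot2^{\delta(k-l)}\rceil .
$$

Allot a time $\Gamma_l2^{l+1}$ to level l. During this time, make the required moves and then wait. By (9), the negative part of this piece has norm at most $C\Gamma_lA_l$. The final remainder is at most one site and takes one further step.

There are at most $N(2\Gamma_l)^{i-l}$ distinct pieces at level l. By (6), their maximum has norm at most

$$
C\sqrt{\log2N}\,(i-l+1)\,2^{2\delta(k-l)}A_l .
$$

Since $A_l\le2^{-(i-l)/5}A_i$, summing over l gives the bound. Summing the allotted times gives $\tau_i$. □

A *cell* is an interval of $\lfloor W_i\rfloor$ sites. For cells I, I′ with marked sites e, e′, define

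$$
M(I,I')=\log\sum_{x\in I,\,y\in I'}e^{f(x,s;y,s+t)} .
$$

Attaching a transfer at each end gives

$$
M(I,I')\le f(e,s-\tau_i;\,e',s+t+\tau_i)+\Xi+\Xi'+O(k), \tag{10}
$$

where Ξ and Ξ′ are maxima of the kind bounded in Lemma 5.

## 5 Fluctuations at calm levels

Suppose that Proposition 3 is false. Then there is a sequence of δ-calm levels, with k → ∞ and δ → 0, along which $A_{k+1}<1.9A_k$. All limits in this section are taken along that sequence. We write

$$
T=2^k,\qquad A=A_k,\qquad u=u_k,\qquad W=W_k .
$$

The argument has the following plan. A favourable fluctuation could be collected by a polymer travelling sideways, and this would lower u. At a calm level such fluctuations must therefore be absent. Convexity then removes the unfavourable fluctuations too, and without fluctuations the waiting cost is linear in time.

### 5.1 Absence of favourable fluctuations

**Lemma 6.** *For fixed K ≥ 1, uniformly in y and t ≤ 2T,*

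$$
\mathbb P\big(f_{[-KW,KW]}(0,0;y,t)+u|y|\ge10A\big)\to0 .
$$

*Proof.* Suppose that this probability is at least ε > 0 along a subsequence. We may take $0\le y\le KW$. We will choose constants n, m ≥ 5 and N, in this order and independently of k.

*Routes.* Let i = k−m. Then $x_i\le W$ and $u_i=(1+o(1))u$. A *leg* consists of $J=\lceil3KW/x_i\rceil$ consecutive moves $(x_i,t_i)$. Its displacement is $D=Jx_i\in[3KW,4KW]$, and its duration is $s_*=Jt_i$. For large k we have $J\le8KA/A_i$, and hence $s_*\le16KT$.

For $0\le j<n$, route j consists of j legs, then a translate $Y_j$ of the path sum in the lemma, then n−j legs. All routes end at

$$
(X,t')=(nD+y,\;ns_*+t).
$$

Let $S_j$ be the sum of the negative parts of the nJ confined moves in route j. Then

$$
Y:=f_{[-X,2X]}(0,0;X,t')\ge\max_j\,(Y_j-S_j).
$$

*Cost of the legs.* The $S_j$ have a common mean $\bar S$. By the definition of the price,

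$$
\bar S\le u_inD-(A/T)\,ns_* .
$$

Each term of $S_j$ has norm at most $2A_i$. Moves at least four places apart occupy strips separated by at least $x_i$. By (G4),

$$
\operatorname{Var}S_j\le7nJ(2A_i)^2+o(A^2)\le CnK\,2^{-m/5}A^2 .
$$

*Choice of route.* The $Y_j$ occupy strips separated by at least KW. Apply (G4) repeatedly to piecewise linear cut-offs of $Y_j+uy$ between 9A and 10A. This gives

$$
\mathbb P\big(\max_jY_j+uy\le9A\big)\le(1-\varepsilon)^n+o(1).
$$

Put $r=\bar S+uy-8A$. Chebyshev's inequality for the $S_j$ yields

$$
\mathbb P(Y<-r)\le\varepsilon':=(1-\varepsilon)^n+Cn^2K\,2^{-m/5}+o(1).
$$

Take ε′ ≤ 1/4. Since $\mathbb P(Y\le0)\ge1/2$, we have r ≥ 0. Also $r\le CnKA$, so (5) gives $\|Y^-\|\le CnKA$. Choosing first n and then m large, we obtain

$$
\mathbb EY^-\le r+CnK\sqrt{\varepsilon'}\,A\le r+A .
$$

*A cheaper move.* Concatenate N translates of Y. By (G4), the sum of their negative parts has variance at most $7N(CnKA)^2+o(A^2)$. For large N this is at most $(NA)^2$. The level-k price of the move (NX, Nt′) is then at most

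$$
N\big[r+2A+(A/T)t'\big]\le N\big[uX-4A+o(A)\big]\le N(uX-A).
$$

Since $uX\le(4n+1)KA$, this move is admissible at level k+m′ for some fixed m′. Therefore

$$
u_{k+m'}\le u\Big(1-\frac1{(4n+1)K}\Big),
$$

which contradicts calmness as δ → 0. □

### 5.2 Confinement

**Lemma 7.** *(a) There are constants $K_0$ and $C_1$ such that, with $R_0=\lfloor K_0W\rfloor$ and k large,*

$$
\|f^-_{[-R_0,R_0]}(0,0;0,2^j)\|\le C_1A_j\qquad(0\le j\le k+1).
$$

*(b) Let ε > 0, and fix K sufficiently large. For large k, every y and every t ≤ 2T, the following holds with probability at least 1−ε. The paths from (0,0) to (y,t) that reach $\pm\lfloor KW\rfloor$ contribute at most $e^{-KA/2}$ to $e^{f(0,0;y,t)}$.*

*Proof.* Set $C_1=5C_E$. The bound in (a) holds for j = 0. Suppose that it holds at all levels below j, where $1\le j\le k+1$. Take $t\le2^j$, $K\ge K_0\ge60$ and $R=\lfloor KW\rfloor$.

Decompose the exiting paths at their first visit to ±R. By symmetry we consider a visit to R, at time s. Define

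$$
\Omega=\max_{s\le t}f^-(R,0;R,s),\qquad \Omega'=\max_{s\le t}f^-_{[R-R_0,R+R_0]}(R,s;R,t).
$$

Both have norm at most CA. For Ω this is (9). For Ω′ it follows from the same dyadic argument and the induction hypothesis, with a constant independent of j and $K_0$.

Superadditivity bounds the parts before and after the visit, for every s:

$$
f_{[-R,R]}(0,0;R,s)\le f_{[-2R,2R]}(0,0;R,t)+\Omega',
$$

$$
f(R,s;y,t)\le f(R,0;y,t)+\Omega .
$$

By Lemma 6, $f_{[-2R,2R]}(0,0;R,t)\le-uR+10A$ with probability 1−o(1).

To bound f(R,0;y,t), append a reflected return journey. By (G3), the non-positivity of the mean, and (9),

$$
\mathbb P\big(f(R,0;y,t)\ge KA/10\big)^2\le\mathbb P\big(f(R,0;R,2t)\ge KA/5\big)\le\frac{5\,\mathbb Ef^-(R,0;R,2t)}{KA}\le\frac CK .
$$

Summing over s and the two signs adds O(k) = o(A) to the logarithm. Outside an event of probability $CK^{-1/2}+o(1)$, the logarithm of the exiting contribution is therefore at most

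$$
-KA+10A+\tfrac3{10}KA+o(A)\le-\tfrac12KA. \tag{11}
$$

Fix $K_0$ so that this exceptional probability is below 1/8 for $K=K_0$ and large k. Chebyshev's inequality gives $f(0,0;0,2^j)\ge-4A_j$ with probability at least 15/16. Removing the exiting paths leaves

$$
f_{[-R_0,R_0]}(0,0;0,2^j)\ge-4A_j-1
$$

with probability at least 3/4. Now (5) proves (a) at level j. This completes the induction, and (11) then proves (b). □

### 5.3 Rigidity

**Lemma 8.** *Let $X=f(0,0;y,t)$ with t ≤ 2T, and let $r\in[-A,0]$, where y, t and r may depend on k. If $\mathbb P(X\le r)$ stays bounded away from zero, then $\mathbb P(X\le r+\varepsilon A)\to1$ for every ε > 0.*

*Proof.* Lemmas 6 and 7(b) give $\mathbb P(X\le11A)\to1$. In the notation of (G2), Ψ(r) is thus bounded below, while Ψ(11A) → ∞. By concavity, Ψ(r+εA) → ∞. □

### 5.4 Proof of Proposition 3

**Step 1: the term $C_*T^{5/8}$ does not determine A.**

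Suppose that $A=C_*T^{5/8}$ along a subsequence. Calmness gives $u\ge T^{-\delta}u_0$, so $W\le CT^{5/8+\delta}$.

Let $Y=f_{[-R_0,R_0]}(0,0;0,T)$. By Lemma 7(a), $Y\ge-2C_1A$ with probability at least 3/4. Apply (G5) with $R=2R_0$. Since $W\gg\sqrt T$, we have $\psi\ge cW^{-1/2}$ throughout the strip, up to time T. The shift therefore raises Y by at least

$$
cTW^{-1/2}\ge cT^{11/16-\delta/2}\gg A .
$$

Hence $\mathbb P(Y\ge10A)\ge9/(16e)$, which contradicts Lemma 6.

By the definition of $A_k$, it follows that for large k there is j ≤ k with

$$
A_j=a_j,\qquad A=\Lambda^{1/5}a_j,\qquad \Lambda=2^{k-j}. \tag{12}
$$

From (8) we get $a_j\ge2^{0.42k}$, and then from (7) we get j ≥ k/2.

Put $t=2^j$. By (6), the fourth moment of $f^-(0,0;0,t)$ is at most $Ca_j^4$. For 0 < ε < 1, the Paley–Zygmund inequality shows that $f(0,0;0,t)\le-(1-\varepsilon)a_j$ with probability bounded below. For any y, this variable dominates

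$$
f(0,0;y,t/2)+f(y,t/2;0,t),
$$

and the two terms have the same law. Thus

$$
\mathbb P\big(f(0,0;y,t/2)\le-(1-\varepsilon)a_j/2\big)\ge c_\varepsilon>0\qquad\text{for all }y. \tag{13}
$$

**Step 2: Λ is bounded.**

Use cells at level i = j−m, where $m=\lceil m_0+20\delta\log_2\Lambda\rceil$ and $m_0$ is a large constant. By Lemma 5, the transfers to a single cell have norm at most $C2^{-m_0/10}a_j$, and $\tau_i\le t/8$.

Put $t'=t/2-2\tau_i$. Combine (10) with (13) at ε = 1/2, and take $m_0$ large. Every cell-to-cell sum of duration t′ then satisfies

$$
\mathbb P\big(M(I,I')\le-a_j/8\big)\ge c>0 .
$$

The strip $[-R_0,R_0]$ is covered by N cells, where

$$
N\le C\frac{W}{W_i}=C\frac{A}{A_i}\frac{u_i}{u}\le C\Lambda^{1/5+22\delta}.
$$

Consider $B=\lfloor T/t'\rfloor\ge\Lambda$ consecutive time blocks, and let $Y=f_{[-R_0,R_0]}(0,0;0,Bt')$.

The events $\{M(I,I')\le-a_j/8\}$ are decreasing. By (G3), they hold for all pairs of cells in all blocks with probability at least $c^{BN^2}$. On that event,

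$$
Y\le B\log N-Ba_j/8\le-Ba_j/16 .
$$

On the other hand, Lemma 7(a) and the binary expansion of Bt′ give $\|Y^-\|\le CA$. The tail bound (6) therefore implies

$$
c^{BN^2}\le2\exp\big[-c'(Ba_j/A)^2\big].
$$

It follows that

$$
\Lambda\le B\le CN^2(A/a_j)^2\le C\Lambda^{4/5+44\delta}.
$$

Since δ → 0, Λ is bounded. In particular $a_j\ge cA$.

**Step 3: the waiting cost almost doubles.**

Fix a small ε > 0, and take K ≥ 60 as in Lemma 7(b). Use cells at level i = j−m, now with m a large constant. The strip [−KW, KW] is covered by $N\le CK2^m$ cells.

Divide [0,2t] into four blocks of duration $t/2-2\tau_i$ and one block of duration $8\tau_i$. By Lemma 5, the maximum of all the transfers needed in (10) has norm at most

$$
C\sqrt{\log2N}\;2^{-m/5}A .
$$

Choose m so that $\tau_i\le t/8$ and this maximum is at most εA with probability at least 1−ε.

For the four long blocks, the point-to-point sums in (10) have duration exactly t/2. By (13) and Lemma 8, each is at most $-(1-\varepsilon)a_j/2+\varepsilon A$ with probability 1−o(1). For the short block, the medians are non-positive, so Lemma 8 bounds each sum by εA with probability 1−o(1). The number of these sums is bounded, so the estimates hold simultaneously.

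Now sum over the sequences of cells, and add the exiting paths using Lemma 7(b). With probability at least 1−3ε,

$$
f(0,0;0,2t)\le-2(1-\varepsilon)a_j+16\varepsilon A .
$$

Since $a_j\ge cA$, a sufficiently small ε gives $a_{j+1}\ge1.9a_j$. Hence $A_{j+1}\ge1.9A_j$.

If j < k, then (8) gives $A\ge1.9\cdot2^{(k-j-1)/5}a_j$, which contradicts (12). So j = k and $A_{k+1}\ge1.9A_k$. This contradicts the choice of the sequence and proves Proposition 3. □

## 6 Width scaling

*Proof of Theorem 1.* It suffices to treat large L. We lift the ring to the line with periodic V, and keep the constant μ of Section 3.3. Since $p_t$ has range t, a point-to-point path sum of duration at most L/4 has the same law as before.

For longer paths we use the periodised kernel, which by its Fourier series is at most $C(1+t)^{-1/2}+1/L$. Thus (G1) holds with $t^{3/4}$ replaced by $(t^{3/2}+t^2/L)^{1/2}$.

Choose n with $2^n\le L^{1/10}<2^{n+1}$, and put

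$$
N=\lceil L/x_n\rceil,\qquad \tau=Nt_n+x_n\le CL^{11/10}.
$$

Fix a time s, and write $h^*=\max_xh(x,s)$.

*Upper bound on the maximum.* Divide [s,s+τ] into at most $CL^{1/10}$ blocks of duration at most L/4. In each block, every f has non-positive mean. By (4) and (G1),

$$
\max_xh(x,s+\tau)\le h^*+\mu\tau+E_1,\qquad \|E_1\|\le CL^{0.85}\sqrt{\log L}.
$$

*Lower bound on the minimum.* Any displacement between 0 and L can be made in time τ. Use N moves $(x_n,t_n)$, each to the left or to the right, and cover the remainder in $x_n$ further steps. The mean excess of such a journey is at least $-u_n(L+x_n)-Cx_n$.

Apply (G1) to all $L^2$ pairs of endpoints, and start the journey at a site where $h^*$ is attained. Then (4) gives

$$
\min_xh(x,s+\tau)\ge h^*+\mu\tau-u_n(L+x_n)-Cx_n-E_2,\qquad \|E_2\|\le CL^{0.825}\sqrt{\log L}.
$$

Neither $E_1$ nor $E_2$ depends on the profile at time s. Subtracting the two bounds and using Corollary 4, we find for all t ≥ τ

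$$
\big\|\max_xh(x,t)-\min_xh(x,t)\big\|\le C\big(L^{1-\kappa_0/10}+L^{9/10}\big).
$$

For t < τ and a flat initial condition, (G1) gives $w^2(L,t)\le\operatorname{Var}h(0,t)\le CL^{1.65}$. The theorem follows with $\kappa=\min(\kappa_0,1)/10$. □

## 7 Conclusions

For an interface driven by a diffusing Gaussian density, an arbitrarily weak KPZ nonlinearity of either sign lowers the roughness exponent from 3/2 to a value strictly below one. The conserved density remains relevant, since the growth exponent is at least 1/2. By (3), the model has neither the Edwards–Wilkinson nor the KPZ exponents. It also has neither of the two sets reported in [3] for freely diffusing activators.

The result has two limits. First, κ is not explicit, and we neither determine the exponents nor prove that Family–Vicsek scaling holds. Second, the theorems concern the regularised field equation (2). They do not cover the single-step model with discrete activators, because the Gaussian convexity property (G2) is not available there. If that model is described by (1) at large scales, then the collapse observed with α = 1 and z = 3/2 is a finite-size regime.

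## References

[1] F. Family, T. Vicsek, J. Phys. A **18**, L75 (1985).

[2] F. Cagnetta, M. R. Evans, D. Marenduzzo, Phys. Rev. Lett. **120**, 258001 (2018).

[3] F. Cagnetta, M. R. Evans, D. Marenduzzo, *Kinetic roughening in active interfaces*, arXiv:1912.07281.

[4] M. Kardar, G. Parisi, Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[5] F. Cagnetta, V. Škultéty, M. R. Evans, D. Marenduzzo, *A renormalization group study of the dynamics of active membranes: universality classes and scaling laws*, arXiv:2104.06762.

[6] I. G. Szendro, J. M. López, M. A. Rodríguez, Phys. Rev. E **76**, 011603 (2007).

[7] M. Bernard, J. L. Iguain, A. Kolton, A. Rosso, *Origins of faceted anomalous scaling*, arXiv:2610.26356.

[8] A. Alés, J. M. López, arXiv:1902.06674.

[9] Y. Bakhtin, D. Dow, *Differentiability of the shape function for directed polymers in continuous space*, arXiv:2303.04224.

[10] OpenAI, *Strict convexity and differentiability of the planar exponential first-passage limit shape*, preprint, github.com/openai/math (2026).

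[11] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *Differentiability of the shape function in the planar corner growth model*, arXiv:2611.33433.

[12] A. Ehrhard, Math. Scand. **53**, 281 (1983).

[13] S. Kwapień, Math. Scand. **74**, 293 (1994).

[14] G. Paouris, P. Valettas, Ann. Probab. **46**, 1441 (2018).

[15] K. S. Alexander, Ann. Probab. **25**, 30 (1997).

[16] C. M. Newman, M. S. T. Piza, Ann. Probab. **23**, 977 (1995).

[17] S. Chatterjee, *Superconcentration and Related Topics* (Springer, 2014).

[18] L. D. Pitt, Ann. Probab. **10**, 496 (1982).
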